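\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\wrap}{wrap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Crossing circles and the Thurston norm of pretzel links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cigna determined the Thurston ball of the pretzel links $P(2a,2b,2c)$ in the alternating case and in a non-alternating range, by computing Euler classes of taut foliations from sutured manifold hierarchies. We give a short proof of both results that uses no foliations. The faces of the ball are read off from a $2\times2$ Alexander matrix. The only vertices that are not visible in the diagram come from the triangle inequality, applied to four planar surfaces in the augmented link. As an application, we recover Cigna's negative answer to a question of Baker--Taylor on the wrapping number.
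\end{abstract}

\maketitle

\section{Introduction}

How much do we need to know about a link in order to draw its Thurston ball? Each surface in the exterior provides a point of the ball, and the problem is to find enough of these points and to show that nothing lies outside their convex hull. Cigna \cite{Cig26} recently solved this problem for two families of pretzel links. Our purpose is to give a simpler proof of these two theorems. The labels and orientations in the statements are fixed at the end of the introduction.

\begin{theorem}[{\cite[Theorem 1.3]{Cig26}}]\label{thm: alternating}
If $a,b,c>0$, then the Thurston ball of $P(2a,2b,2c)$ is the convex hull of
$$\pm\frac{\ell_1}{b+c-1},\qquad \pm\frac{\ell_2}{a+c-1},\qquad \pm\frac{\ell_3}{a+b-1},\qquad \pm(\ell_1+\ell_2+\ell_3).$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Cig26}}]\label{thm: nonalternating}
If $a\le-2$, $b,c>0$ and $ab+bc+ac\le a$, then the Thurston ball of $P(2a,2b,2c)$ is the convex hull of
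$$\pm\frac{\ell_1}{b+c-1},\qquad \pm\frac{c\ell_1+(b+c-1)\ell_2}{(|a|-1)(b+c-1)},\qquad \pm\frac{b\ell_1+(b+c-1)\ell_3}{(|a|-1)(b+c-1)},\qquad \pm(\ell_1+\ell_2+\ell_3).$$
\end{theorem}

The lower bounds in \cite{Cig26} come from four sutured manifold hierarchies. These are converted into branched surfaces, which carry taut foliations by Gabai's theory, and the Euler classes are computed from the sectors by means of the maw dual graph. The upper bound at $c\ell_1+(b+c-1)\ell_2$ comes from an isotopy that makes $\ell_3$ meet a cut-and-paste surface coherently. We replace both steps. For the lower bounds, the following classical inequality turns out to be enough.

\begin{theorem}[McMullen's Inequality {\cite[Theorem 1.1]{McM02}}]\label{thm: mcmullen}
Let $M$ be the exterior of a link in $S^3$ with at least two components, $x$ its Thurston norm and $\Delta\in\Z[H_1(M)]$ its multivariable Alexander polynomial. If the monomials $g$ and $g'$ occur in $\Delta$, then $\alpha(g'g^{-1})\le x(\alpha)$ for every $\alpha\in H^1(M;\R)$.
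\end{theorem}

Our argument rests on three observations.
\begin{enumerate}
\item After a change of basis, the second polyhedron has the same form as the first. One convexity lemma therefore recognises both.
\item Up to relabelling, three pairs of monomials of $\Delta$ account for all the faces.
\item Once a crossing circle is drilled out around each twist region, the class $c\ell_1+(b+c-1)\ell_2$ is a combination of four planar surfaces which do not depend on $a,b,c$. The hypothesis $ab+bc+ac\le a$ says exactly that one of the coefficients is non-negative.
\end{enumerate}

Comparing $\Delta$ with explicit surfaces is a method that goes back to \cite{McM02}. Ozsv\'ath and Szab\'o \cite{OS08} proved with link Floer homology that $\Delta$ determines the Thurston norm of every alternating link, which gives another route to Theorem \ref{thm: alternating}, and Licata \cite{Lic06} used their theory for a family of four-stranded pretzel links. We need neither result. Augmenting a link by crossing circles is a standard device \cite{Pur11}. The Dehn filling estimate we use is that of Baker and Taylor \cite{BT19}, and we include its proof. Our four-holed sphere comes from a special case of the annulus in \cite[Lemma 6.3]{Cig26}; Baik and Tranchida \cite[Section 6]{BaT23} also use full twists to find such surfaces in the exteriors of chain links.

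For a knot $K\subset M$ and an integral class $\alpha\in H_2(M,\partial M)$, let $\wrap_K(\alpha)$ be the least value of $|F\cap K|$ over the incompressible norm-minimising representatives $F$ of $\alpha$. Baker and Taylor \cite[Question 2.1]{BT19} asked if $\wrap_K$ is subadditive. Cigna's negative answer \cite[Theorem 7.2]{Cig26} follows quickly from our proof.

\medskip
\noindent\textbf{Theorem \ref{thm: wrapping}.} \textit{For every $c>1$, the exterior of the torus link $T(2,2c)$ contains infinitely many knots $K$ for which $\wrap_K$ violates the triangle inequality.}
\medskip

The results of \cite{Cig26} on Euler classes and exceptional slopes are a separate matter, and we do not discuss them.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec: norm} contains two general lemmas. We compute $\Delta$ in Section \ref{sec: alexander} and prove Theorems \ref{thm: alternating} and \ref{thm: nonalternating} in Section \ref{sec: pretzels}. Section \ref{sec: wrapping} deals with the wrapping number.

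\medskip
\noindent\textbf{Notation.} The link $L=P(2a,2b,2c)$ is drawn with three vertical columns of $a$, $b$ and $c$ full twists, and $M_L$ is its exterior. The three columns are formed by $\ell_2\cup\ell_3$, $\ell_3\cup\ell_1$ and $\ell_1\cup\ell_2$ respectively. We orient $L$ as the boundary of the pair of pants $S$ which consists of two disks joined by one twisted band in each column. The linking numbers are then $a,b,c$, up to a common sign.

We identify $H_2(M_L,\partial M_L;\R)$ with $H^1(M_L;\R)$, and write $\ell_1,\ell_2,\ell_3$ also for the basis dual to the meridians $m_1,m_2,m_3$. Thus $s:=\ell_1+\ell_2+\ell_3$ is the class of $S$. The Thurston ball is unaffected by mirroring $L$ or by reversing all three orientations. Every permutation of the columns is realised by an isotopy respecting $S$, so we are free to permute the pairs $(a,\ell_1)$, $(b,\ell_2)$, $(c,\ell_3)$. We call this \emph{relabelling}.

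\section{The Thurston norm}\label{sec: norm}

For a compact oriented surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. The \emph{Thurston norm} of an integral class in $H_2(M,\partial M)$ is the least value of $\chi_-$ on its properly embedded representatives. It extends to a seminorm $x=x_M$ on $H_2(M,\partial M;\R)$ \cite{Thu86}.

\subsection{Recognising the unit ball}

\begin{lemma}\label{lemma: ball}
Let $x$ be a seminorm on a real vector space with basis $e_1,e_2,e_3$, let $s=e_1+e_2+e_3$, and let $N_1,N_2,N_3>0$. Suppose that:
\begin{itemize}
\item[(U)] $x(s)\le1$, and $x(e_i)\le N_i$ for each $i$;
\item[(L)] for each ordered pair $(i,j)$ with $i\ne j$, some linear form $f\le x$ satisfies $f(s)=1$, $f(e_i)=N_i$ and $f(e_j)=-N_j$.
\end{itemize}
Then the unit ball of $x$ is the convex hull of $\pm s$ and the points $\pm e_i/N_i$.
\end{lemma}

\begin{proof}
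The hull lies in the ball by (U). Conversely, let $\alpha=\sum\xi_ie_i$ have $x(\alpha)\le1$. Order its coordinates as $\xi_i\ge\xi_h\ge\xi_j$. Replacing $\alpha$ by $-\alpha$ if necessary, we may assume that the middle one is non-negative. Then
$$\alpha=\xi_hs+(\xi_i-\xi_h)e_i-(\xi_h-\xi_j)e_j$$
is a non-negative combination of $s$, $e_i/N_i$ and $-e_j/N_j$. The form $f$ in (L) equals $1$ on these three vectors, so the coefficients of the combination add up to $f(\alpha)\le1$.
\end{proof}

\subsection{Dehn filling}

The next lemma is a version of \cite[Lemma 1.1]{BT19}.

\begin{lemma}\label{lemma: filling}
Let $M$ be the exterior of a link in $S^3$ with at least two components and with non-zero pairwise linking numbers. Let $\gamma=\gamma_1\cup\dots\cup\gamma_r$ be a link in $M$, with exterior $W\subset M$. Given an integral class $\alpha\in H^1(M)$, put $\omega=\sum_i|\alpha(\gamma_i)|$. Then $\alpha$ has a representative $F$ with
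$$|F\cap\gamma|=\omega\qquad\text{and}\qquad\chi_-(F)\le x_W(\alpha|_W)-\omega.$$
\end{lemma}

\begin{proof}
Take a norm-minimising surface for $\alpha|_W$. Capping inessential boundary curves with disks, and joining adjacent oppositely oriented ones by annuli, does not increase $\chi_-$. So we may assume that the boundary curves on each torus $\partial N(\gamma_i)$ are essential and coherently oriented. As $\alpha$ vanishes on the meridian of $\gamma_i$, these curves are $|\alpha(\gamma_i)|$ meridians. Cap them with meridian disks to obtain $F$.

A component of $F$ that contains a cap has non-zero algebraic intersection with some $\gamma_i$, so it does not separate $M$. All spheres in $M\subset S^3$ separate. So do all properly embedded disks, because the condition on linking numbers makes each boundary torus inject in $H_1(M)$. Hence no cap lies on a sphere or a disk, and each of the $\omega$ caps lowers $\chi_-$ by one.
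\end{proof}

\section{The Alexander polynomial}\label{sec: alexander}

We use Fox's rule \cite{Fox54}: given a deficiency-one presentation of the group of a link with at least two components, the minor of the abelianised Jacobian obtained by deleting the column of a generator $g$ is $(1-g)\Delta$, up to a unit.

Let $m_1,m_2,m_3\in\pi_1(M_L)$ be the meridians of the three arcs at the top of the diagram. The loops around the columns with $c$, $a$ and $b$ full twists are respectively
$$u=m_1m_2^{-1},\qquad v=m_2m_3^{-1},\qquad w=m_3m_1^{-1},$$
so that $uvw=1$. In $\Z[H_1(M_L)]$, put
$$A=\frac{v^a-1}{v-1},\qquad B=\frac{w^b-1}{w-1},\qquad C=\frac{u^c-1}{u-1}.$$

\begin{lemma}\label{lemma: alexander}
Up to a unit, the Alexander polynomial of $L$ is $\Phi-m_1\Psi$, where
$$\Phi=BC+vA\,(uC+B),\qquad \Psi=BC+vA\,(C+wB).$$
\end{lemma}

\begin{proof}
A full twist conjugates the meridians of both strands by the loop around their column. Each of the three arcs at the bottom of the diagram then gives a relation, and one of these is redundant. This yields the usual presentation of a pretzel group (compare \cite{Tro63}):
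$$\langle\, m_1,m_2,m_3\mid u^cm_1u^{-c}=w^bm_1w^{-b},\ \ v^am_2v^{-a}=u^cm_2u^{-c}\,\rangle.$$
Take $m_1,u,w$ as generators, so that $m_2=u^{-1}m_1$ and $v=u^{-1}w^{-1}$. Let $\partial=(\partial/\partial u,\partial/\partial w)$ denote the abelianised Fox derivatives. We have
$$\partial m_1=0,\qquad\partial m_2=-u^{-1}(1,0),\qquad\partial v=-u^{-1}(1,uv),$$
and $\partial(gmg^{-1})=(1-m)\,\partial g+g\,\partial m$ for all words $g,m$. The first relation therefore gives the row $(1-m_1)(C,-B)$. Since $v^a-u^c=(v-1)A-(u-1)C$, the second gives
$$(1-m_2)(A\,\partial v-C\,\partial u)+(v^a-u^c)\,\partial m_2=-u^{-1}\big((v-m_2)A+(1-m_1)C,\ \ uv(1-m_2)A\big).$$
By Fox's rule, $\Delta$ is a unit times
$$uv(1-m_2)AC+(v-m_2)AB+(1-m_1)BC.$$
Substituting $um_2=m_1$ in the first term and $m_2=m_1vw$ in the second gives $\Phi-m_1\Psi$.
\end{proof}

\begin{corollary}\label{cor: forms}
If $p$ is a monomial occurring in $\Phi$ and $q$ is one occurring in $\Psi$, then the linear form $f(\alpha)=\alpha(m_1qp^{-1})$ satisfies $f\le x$ and $f(s)=1$.
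\end{corollary}

\begin{proof}
The class $s$ vanishes on $u,v,w$, and $s(m_1)=1$. So $f(s)=1$, and no cancellation takes place between $\Phi$ and $m_1\Psi$. Now apply Theorem \ref{thm: mcmullen}.
\end{proof}

\section{Computing the Thurston norm}\label{sec: pretzels}

In both cases we check the conditions of Lemma \ref{lemma: ball}. Put $k=b+c-1$. The pair of pants $S$, and the obvious disk bounded by $\ell_1$, which the other two components pierce $b+c$ times, show that
\begin{equation}\label{eq: visible}
x(s)\le1\qquad\text{and}\qquad x(\ell_1)\le k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: alternating}]
Take $e_i=\ell_i$ and $(N_1,N_2,N_3)=(b+c-1,\,a+c-1,\,a+b-1)$. Condition (U) follows from \eqref{eq: visible} by relabelling. The coefficients of $A,B,C$ are positive, so $p=w^{b-1}$ occurs in $\Phi$ and $q=u^{c-1}v^a$ occurs in $\Psi$. Since
$$m_1qp^{-1}=m_1^{\,b+c-1}\,m_2^{\,a-c+1}\,m_3^{-(a+b-1)},$$
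Corollary \ref{cor: forms} gives (L) for the pair $(1,3)$. Relabelling gives the other five pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonalternating}]
Put $n=-a\ge2$. The hypothesis $ab+bc+ac\le a$ becomes $nk\ge bc$. Take
$$e_1=-\frac1k\ell_1,\qquad e_2=\frac ck\ell_1+\ell_2,\qquad e_3=\frac bk\ell_1+\ell_3,\qquad (N_1,N_2,N_3)=(1,\,n-1,\,n-1).$$
Then $e_1+e_2+e_3=s$, and the points $\pm s$, $\pm e_i/N_i$ are those in the statement. The relabelling that exchanges $(b,\ell_2)$ with $(c,\ell_3)$ preserves the hypotheses and exchanges $e_2$ with $e_3$.

\medskip
\noindent\underline{Lower bounds.} In the independent variables $u$ and $w$, we have
$$vA=-\big(1+uw+\dots+(uw)^{n-1}\big).$$
So the only positive terms in our expressions for $\Phi$ and $\Psi$ are those of $BC$, namely $u^iw^j$ with $0\le i<c$ and $0\le j<b$. A term of $vA(uC+B)$ or of $vA(C+wB)$ outside this rectangle cannot cancel. As $n\ge2$, this applies to the four monomials $p,q$ below. The last column lists the values of the form $f$ given by Corollary \ref{cor: forms}.
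\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\toprule
$p$ in $\Phi$ & $q$ in $\Psi$ & $m_1qp^{-1}$ & $f(e_1),\ f(e_2),\ f(e_3)$\\
\midrule
$(uw)^{n-1}u^c$ & $w^b$ & $m_1^{-k}\,m_2^{\,c+n-1}\,m_3^{\,b-n+1}$ & $1,\ \ n-1,\ \ 1-n$\\
$(uw)\,w^{b-1}$ & $(uw)^{n-1}u^{c-1}$ & $m_1^{\,k}\,m_2^{\,3-c-n}\,m_3^{\,n-1-b}$ & $-1,\ \ 3-n,\ \ n-1$\\
\bottomrule
\end{tabular}
\end{center}
The first row gives (L) for the pairs $(1,3)$ and $(2,3)$, and the second row for $(3,1)$. Exchanging the labels $2$ and $3$ gives the other three pairs.

\medskip
\noindent\underline{Upper bounds.} By \eqref{eq: visible}, we have $x(s)\le1$ and $x(e_1)\le1$. Lemma \ref{lemma: vertex} below gives $x(e_2)\le n-1$, and relabelling gives $x(e_3)\le n-1$. This is (U).
\end{proof}

\begin{lemma}\label{lemma: vertex}
If $a=-n<0$, $b,c>0$ and $nk\ge bc$, then $x(c\ell_1+k\ell_2)\le(n-1)k$.
\end{lemma}

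\begin{proof}
\underline{The augmented link.} Let $\Sigma$ be a sphere that cuts across the three columns and meets $L$ in six points. Choose disjoint disks $E_1,E_2,E_3\subset\Sigma$, oriented like $\Sigma$, containing the two points of the first, second and third column respectively. Their boundaries are the \emph{crossing circles} $\gamma_1,\gamma_2,\gamma_3$. Let $W$ be the exterior of $L\cup\gamma_1\cup\gamma_2\cup\gamma_3$.

Full twists along the $E_i$ identify $W$ with the corresponding exterior for $a=b=c=0$. In this untwisted picture, the $\ell_i$ bound disjoint disks $D_i$ in the projection sphere $\Pi$, and each $\gamma_i$ crosses $\Pi$ twice, once in each $D_j$ with $j\ne i$. Let $\mu_i$ be the meridian of $\gamma_i$ in the untwisted picture, oriented so as to cross $E_i$ positively. We record a class in $H^1(W)$ by its values on $m_1,m_2,m_3;\mu_1,\mu_2,\mu_3$.

The longitude of $\gamma_1$ is homologous to $\pm(m_2-m_3)$, in additive notation. After $a$ full twists along $E_1$, the meridian of $\gamma_1$ is therefore $\mu_1\pm a(m_2-m_3)$. By the threefold symmetry of the untwisted picture, the same formula holds cyclically with the same sign, and we orient $\Sigma$ so that this sign is minus. Classes coming from $M_L$ vanish on the new meridians. Hence, for all integers $a,b,c$, the class $\sum\alpha_i\ell_i$ of $P(2a,2b,2c)$ restricts in $W$ to
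\begin{equation}\label{eq: restriction}
\big(\alpha_1,\alpha_2,\alpha_3;\ a(\alpha_2-\alpha_3),\ b(\alpha_3-\alpha_1),\ c(\alpha_1-\alpha_2)\big).
\end{equation}

\medskip
\noindent\underline{Four planar surfaces.} The surfaces $D_2$, $-E_1$ and $\Sigma\setminus(E_1\cup E_2\cup E_3)$ meet $W$ in pairs of pants. Their classes are
$$\delta=(0,1,0;0,0,0),\qquad\varepsilon=(0,0,0;-1,0,0),\qquad\sigma=(0,0,0;-1,-1,-1),$$
so each of these has norm at most $1$.

To find the fourth surface, perform the twists for $P(-2,2,0)$, keeping $\ell_1$, $\ell_2$ and the crossing circles fixed. One strand of $\ell_3$ now turns once around $\ell_2$, and the other turns once around $\ell_1$ with the opposite handedness. Thus $\ell_3$ passes over both $\ell_1$ and $\ell_2$ at one end of the columns, and under both at the other end. After a small push, it crosses $\Pi$ only twice, once in $D_1$ and once in $D_2$. The annulus $\Pi\setminus(D_1\cup D_2)$ therefore misses $\ell_3$, and represents the class $\ell_1+\ell_2$ of $P(-2,2,0)$. It misses $\gamma_3$, and meets each of $\gamma_1$ and $\gamma_2$ once. So it meets $W$ in a four-holed sphere. By \eqref{eq: restriction} its class is
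$$\rho=(1,1,0;-1,-1,0),$$
and $x_W(\rho)\le2$.

\medskip
\noindent\underline{The triangle inequality.} Return to $L$, and let $\alpha=c\ell_1+k\ell_2$. By \eqref{eq: restriction},
$$\alpha|_W=\big(c,k,0;\,-nk,\,-bc,\,-c(b-1)\big)=c\,\rho+(b-1)\,\delta+c(b-1)\,\sigma+(nk-bc)\,\varepsilon.$$
All four coefficients are non-negative, so
$$x_W(\alpha|_W)\le 2c+(b-1)+c(b-1)+(nk-bc)=(n+1)k.$$
Finally, $\sum_i|\alpha(\gamma_i)|=k+c+(b-1)=2k$. Lemma \ref{lemma: filling} gives $x(\alpha)\le(n+1)k-2k=(n-1)k$.
\end{proof}

\begin{remark}
All our lower bounds come from $\Delta$. The proof thus also shows that the Thurston norm equals McMullen's Alexander norm for the links in Theorem \ref{thm: nonalternating}.
\end{remark}

\section{The wrapping number}\label{sec: wrapping}

We use the examples of \cite[Section 7]{Cig26} with $b=2$. Lemma \ref{lemma: filling} supplies the surfaces.

\begin{theorem}\label{thm: wrapping}
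For every $c>1$, the exterior of the torus link $T(2,2c)$ contains infinitely many knots $K$ for which $\wrap_K$ violates the triangle inequality.
\end{theorem}

\begin{proof}
Let $L=P(-2n,4,2c)$ with $n\ge2$. Here $k=c+1$ and $nk\ge2c$, so Theorem \ref{thm: nonalternating} applies. Up to mirroring, $\ell_1\cup\ell_2$ is $T(2,2c)$. Let $M_0$ be its exterior, with Thurston norm $x_0$, and let $K=\ell_3$. The linking number of $K$ with $\ell_2$ is $\pm n$, so we obtain infinitely many knots. Consider the classes
$$\alpha=\ell_1,\qquad\beta=c\ell_1+k\ell_2,\qquad\alpha+\beta=k(\ell_1+\ell_2)$$
of $M_0$. In $M_L$, the first two restrict to $-ke_1$ and $ke_2$. Condition (U), and condition (L) for the pair $(2,1)$, give
$$x(\alpha)=k,\qquad x(\beta)=(n-1)k,\qquad x(\alpha+\beta)=nk.$$

Since $\ell_1+\ell_2$ is represented in $M_0$ by an annulus, a norm-minimising representative $F\subset M_0$ of $\alpha+\beta$ has $\chi_-(F)=0$. Hence $nk\le\chi_-(F\cap M_L)\le|F\cap K|$, and $\wrap_K(\alpha+\beta)\ge nk$.

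On the other hand, $|\alpha(K)|=2$ and $|\beta(K)|=nk-2c$. By Lemma \ref{lemma: filling}, the classes $\alpha$ and $\beta$ have representatives in $M_0$ which meet $K$ in $2$ and $nk-2c$ points respectively, and which both satisfy $\chi_-\le c-1$. The Alexander polynomial of $T(2,2c)$ is $1+u+\dots+u^{c-1}$, and $|\alpha(u)|=|\beta(u)|=1$, so both surfaces are norm-minimising by Theorem \ref{thm: mcmullen}. A compressible component of a norm-minimising surface is a torus or an annulus, and compresses to a sphere or to disks. In $M_0$ these separate, so we may discard all null-homologous components and be left with incompressible surfaces. Therefore
$$\wrap_K(\alpha)+\wrap_K(\beta)\le nk-2(c-1)<\wrap_K(\alpha+\beta).\qedhere$$
\end{proof}

\end{document}
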